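\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remarks}[lemma]{Remarks}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\title{Pentagon equation, structure and classification of Hopf algebras of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $R$ be a bijective solution of the pentagon equation on a vector space $V$ of any
dimension. We give a necessary and sufficient condition for $R$ to come from a Hopf module
over a Hopf algebra. If the algebra generated by the right coefficients of $R^{\pm1}$ is
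stably finite, the condition reduces to the existence of a single nonzero finite dimensional
subspace $X$ with $R(X\ot V)\subseteq X\ot V$. We then extend Militaru's Classification
Theorem to all Hopf algebras: the types of Hopf algebras of dimension $\dim V$ correspond
bijectively to the $GL(V)$-orbits of solutions with a cyclic and separating fixed vector.
An explicit piecewise linear solution shows that stable finiteness cannot be omitted. It has
a fixed vector and is locally finite, but it comes from no Hopf algebra and from no multiplier
Hopf algebra.
\end{abstract}

\section*{Introduction}
The multiplication and the comultiplication of a Hopf algebra $L$ can be merged into one
operator, $R_L(g\ot h)=g_{(1)}\ot g_{(2)}h$. It is bijective and satisfies the pentagon equation
\begin{equation}\label{pent}
R^{12}R^{13}R^{23}=R^{23}R^{12},
\end{equation}
and every Hopf module gives a solution in the same way \cite{Mil98,Street}.
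Baaj and Skandalis \cite{BS} made unitary solutions a foundation for the theory of quantum
groups, and Kashaev \cite{Kas} related the equation to the Heisenberg double.

In finite dimension the passage from Hopf modules to solutions can be reversed.
Davydov \cite[Theorem 5.7]{Dav} and Militaru \cite[Theorems 2.1 and 3.2]{Mil} proved that the
coefficients of any invertible solution form a Hopf algebra, from which the solution is
recovered. Militaru deduced the Classification Theorem \cite[Theorem 3.3]{Mil}: the types of
$n$-dimensional Hopf algebras correspond bijectively to the $GL_n(k)$-orbits of invertible
solutions of length $n$ in $\mathcal M_n(k)\ot\mathcal M_n(k)$. Both authors obtain the unit
and the counit from the Cayley--Hamilton theorem, which has no counterpart in infinite dimension.
Colazzo and Janssens \cite[Section 4]{CJ} call a solution \emph{reachable} if it comes from a
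Hopf module over a Hopf algebra. They point out that no substitute for the coefficient Hopf
algebra is known in infinite dimension, and they raise the question of which solutions are
reachable. They also expect every bijective set-theoretic solution to come from a multiplier
Hopf algebra \cite[Section 1]{CJ}.

In this paper $V$ has arbitrary dimension. Call $X\subseteq V$ \emph{stable} if
$R(X\ot V)\subseteq X\ot V$, and let $H$, $H'\subseteq\End(V)$ be the spaces of right
coefficients of $R$, $R^{-1}$. Theorem~\ref{crit} characterizes the reachable solutions and
shows that the Hopf algebra is necessarily $H$. Our central result, Theorem~\ref{main},
says that if the algebra generated by $H$ and $H'$ is stably finite, then
$$
R\text{ is reachable}\iff V\text{ has a nonzero finite dimensional stable subspace}.
$$
The reconstruction theorem of Davydov and Militaru is the case where this subspace is $V$.
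The hypothesis also holds when that algebra is commutative or Noetherian.
The proof uses an algebraic form of the algebra by which regularity is defined in
\cite[Section 3]{BS}, and it adapts a freeness argument of Skryabin
\cite[Lemma 2.3 and Theorem 3.5]{Sk}. Skryabin's theorem itself presupposes a Hopf algebra,
which is what we have to construct.

Theorem~\ref{structure} is the Structure Theorem. It identifies, with no stable finiteness
assumption, the solutions that are multiples of $R_L$ for a Hopf algebra $L$ with bijective
antipode. Theorem~\ref{class} is the Classification Theorem. It covers all Hopf algebras, with
no restriction on the dimension or the antipode, and it reduces to Militaru's theorem when
$\dim V<\infty$. Finally, one would like to have the equivalence above for every $R$.
Theorem~\ref{counter} shows that this is false, even for set-theoretic solutions with a fixed
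vector. The same example shows that such solutions need not come from multiplier Hopf algebras.

\section{Preliminaries}
We work over an arbitrary field $k$, and $V$ is a nonzero vector space. Tensor products are
algebraic, $V^*$ is the full dual, and $\End(V)\ot\End(V)$ is viewed inside $\End(V\ot V)$.
For a subset $\Omega\subseteq V\ot V$, let $\ell(\Omega)$ be the smallest subspace $U$ with
$\Omega\subseteq U\ot V$. It is spanned by the vectors $(\id\ot\psi)(\omega)$ with
$\psi\in V^*$, $\omega\in\Omega$.

An algebra $E$ is \emph{stably finite} if every one-sided inverse of a square matrix over $E$ is
two-sided. Equivalently, every surjection between free $E$-modules of the same finite rank is
bijective. Finite dimensional, commutative and one-sided Noetherian algebras have this property
\cite[Proposition 2.2]{Sk}.

\subsection{Hopf modules}
Let $L$ be a Hopf algebra. Its antipode $S$ is not assumed to be bijective. A \emph{Hopf module}
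is a left $L$-module $V$ with a right coaction $\rho(v)=v_{(0)}\ot v_{(1)}$ such that
$\rho(hv)=\Delta(h)\rho(v)$. It gives a bijective solution of \eqref{pent}
\cite[Proposition 3.1]{Dav}:
$$
R_V(v\ot w)=v_{(0)}\ot v_{(1)}w,\qquad R_V^{-1}(v\ot w)=v_{(0)}\ot S(v_{(1)})w .
$$
If $S$ is bijective, the Fundamental Theorem for Hopf modules (\cite{Sw}; see
\cite[Section 1.1]{Mil} for this version) gives $V\cong L\ot K$, where
$K=\{v\mid\rho(v)=v\ot1\}$ and $L$ acts and coacts on the first factor.

\begin{lemma}\label{faithful}
If $V\neq0$ is a Hopf module over $L$, then $L$ acts faithfully on $V$, and $L$ is spanned by the
elements $\ph(v_{(0)})v_{(1)}$ with $\ph\in V^*$, $v\in V$.
\end{lemma}

\begin{proof}
Let $J\ne L$ be the annihilator of $V$. For $h\in J$ and $v\in V$,
$$h_{(1)}v\ot h_{(2)}=\rho(hv_{(0)})(1\ot S(v_{(1)}))=0,$$
so $\Delta(J)\subseteq J\ot L$. Hence $\eps(h)1=h_{(1)}S(h_{(2)})\in J$. Thus $\eps(J)=0$ and
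$h=\eps(h_{(1)})h_{(2)}=0$.

The span $C$ of the given elements is a nonzero subcoalgebra. It is a left ideal, because
$v_{(0)}\ot hv_{(1)}=(S(h_{(1)})\ot1)\rho(h_{(2)}v)\in V\ot C$. So it contains
$S(c_{(1)})c_{(2)}=\eps(c)1$ for all $c\in C$, and $C=L$.
\end{proof}

\subsection{The pentagon equation}
From now on a \emph{solution} is a bijective linear map $R:V\ot V\to V\ot V$ satisfying
\eqref{pent}. An isomorphism of solutions is a linear isomorphism $u$ such that $u\ot u$
intertwines them. We shall use the following forms of \eqref{pent}:
\begin{align}
R^{12}R^{13}&=R^{23}R^{12}(R^{23})^{-1},\label{p2}\\
R^{13}R^{23}&=(R^{12})^{-1}R^{23}R^{12},\label{p3}\\
(R^{13})^{-1}(R^{12})^{-1}R^{23}&=R^{23}(R^{12})^{-1}.\label{p4}
\end{align}
For $\ph\in V^*$ and $v\in V$ define operators on $V$ by
$$
h_{\ph,v}(w)=(\ph\ot\id)R(v\ot w),\qquad h'_{\ph,v}(w)=(\ph\ot\id)R^{-1}(v\ot w).
$$
Their linear spans $H$ and $H'$ are the spaces of \emph{right coefficients} of $R$ and $R^{-1}$.
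Let $E$ be the unital subalgebra of $\End(V)$ generated by $H$ and $H'$. For $a\in\End(V)$ put
$\Delta(a)=R(a\ot1)R^{-1}\in\End(V\ot V)$.

\begin{definition}
Let $T\in\{R,R^{-1}\}$. A subspace $X\subseteq V$ is \emph{$T$-stable} if
$T(X\ot V)\subseteq X\ot V$. We say \emph{stable} for $R$-stable, and \emph{bistable} if
$R(X\ot V)=X\ot V$. A vector $e$ is \emph{fixed} if $R(e\ot w)=e\ot w$ for all $w$.
The solution $R$ is \emph{reachable} if $R=R_V$ for some Hopf module structure on $V$ over some
Hopf algebra.
\end{definition}

If $X$ is a stable subspace with finite basis $(v_i)$, then
$R(v_j\ot w)=\sum_iv_i\ot x_{ij}w$ with $x_{ij}\in H$. We call $x=(x_{ij})\in\End(X)\ot H$
the \emph{matrix} of $X$. If $X$ is bistable, then $x$ is invertible and $x^{-1}$ has entries
in $H'$. The computations in parts 1) and 2) of the next lemma are those of \cite{BS,Dav,Mil}.

\begin{lemma}\label{basic}
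Let $R$ be a solution.

1) $H$ is closed under multiplication.

2) The matrix of a finite dimensional stable subspace satisfies
$\Delta(x_{ij})=\sum_lx_{il}\ot x_{lj}$.

3) For $T\in\{R,R^{-1}\}$ and $v\in V$, the subspace $U=\ell(T(v\ot V))$ is $T$-stable.
\end{lemma}

\begin{proof}
1) Write $R(v\ot u)=\sum_iv_i\ot u_i$ and put $\chi_i=(\ph\ot\psi)R^{-1}(v_i\ot-)\in V^*$.
By \eqref{p3},
\begin{equation}\label{prod}
h_{\ph,v}\,h_{\psi,u}=\sum_ih_{\chi_i,u_i}.
\end{equation}
2) Evaluate \eqref{p2} on $v_j\ot w\ot w'$.

3) By \eqref{p2}, $R^{12}R^{13}$ maps $v\ot V\ot V$ into $U\ot V\ot V$ when $T=R$. Applying
functionals to the third factor gives the claim. For $T=R^{-1}$, invert \eqref{p2} and apply
functionals to the second factor.
\end{proof}

\section{The reachable solutions of the pentagon equation}
Throughout this section $R$ is a solution on $V$. The first lemma takes the place of the
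Cayley--Hamilton theorem.

\begin{lemma}\label{relations}
Let $T\in\{R,R^{-1}\}$. Assume that $V$ is the union of its finite dimensional $T$-stable
subspaces and that all of these are bistable. If $\sum_{i=1}^N(\ph_i\ot\id)T(v_i\ot-)=0$, then
$$\sum_i\ph_i(v_i)=0\quad\text{and}\quad\sum_i(\ph_i\ot\id)T^{-1}(v_i\ot-)=0.$$
\end{lemma}

\begin{proof}
Let $T$ act componentwise on $V^N\ot V=(V\ot V)^N$, and extend $\ell$ and the notion of
stability to $V^N$. Every finite dimensional $T$-stable $Y\subseteq V^N$ satisfies
$T(Y\ot V)=Y\ot V$. This follows by induction on $N$ and the five lemma, since $Y\cap V^{N-1}$
and the projection of $Y$ to the last factor are $T$-stable.

Put $\mathbf v=(v_i)\in V^N$, $\Phi=(\ph_i)\in(V^N)^*$ and $Y=\ell(T(\mathbf v\ot V))$. Then $Y$ is
finite dimensional and $\Phi(Y)=0$. It is $T$-stable by the proof of Lemma~\ref{basic}, part 3).
From $T(\mathbf v\ot V)\subseteq Y\ot V=T(Y\ot V)$ we get $\mathbf v\in Y$, and therefore
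$T^{-1}(\mathbf v\ot V)\subseteq Y\ot V$. Now apply $\Phi$.
\end{proof}

\begin{theorem}\label{crit}
A solution $R$ is reachable if and only if the following conditions hold:
\begin{itemize}
\item[(i)] $V$ is the union of its finite dimensional stable subspaces;
\item[(ii)] every finite dimensional stable subspace is bistable;
\item[(iii)] $H'\subseteq H$.
\end{itemize}
In this case $H$ is a Hopf algebra, with
\begin{equation}\label{ops}
\Delta(h)=R(h\ot1)R^{-1},\qquad\eps(h_{\ph,v})=\ph(v),\qquad S(h_{\ph,v})=h'_{\ph,v}.
\end{equation}
Moreover, whenever $R=R_V$ for a Hopf module structure over $L$, the action on $V$ is a Hopf
algebra isomorphism $L\to H$.
\end{theorem}

\begin{proof}
Let $R=R_V$ for a Hopf module over $L$. By Lemma~\ref{faithful} the action is an algebra
isomorphism $L\to H$. It preserves $\Delta$, because $R(h\ot1)=\Delta_L(h)R$ for $h\in L$.
By faithfulness, the stable subspaces are exactly the subcomodules. This gives (i), and the formula
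for $R_V^{-1}$ gives (ii) and (iii).

Conversely, assume first only (i) and (ii). By Lemma~\ref{relations} the maps $\eps:H\to k$
and $S:H\to H'$ in \eqref{ops} are well defined. The entries of the matrices $x$ of finite
dimensional stable subspaces span $H$, and
$$
\Delta(x_{ij})=\sum_lx_{il}\ot x_{lj},\qquad\eps(x_{ij})=\delta_{ij},\qquad
S(x_{ij})=(x^{-1})_{ij}.
$$
So $(H,\Delta,\eps)$ is a coalgebra, and $\rho(v_j)=\sum_iv_i\ot x_{ij}$ makes $V$ a comodule
with $R(v\ot w)=v_{(0)}\ot v_{(1)}w$. The map $\Delta$ is multiplicative. So is $\eps$, since in
\eqref{prod} we have $\sum_i\chi_i(u_i)=\ph(v)\psi(u)$.

Now assume (iii) as well. Then $x^{-1}x=1$ shows that $1\in H$. From $\Delta(1)=1\ot1$ we get
$\eps(1)=1$, so $H$ is a bialgebra, and $S$ is an antipode. Finally,
$R(h\ot1)=\Delta(h)R$ says that $\rho(hv)=\Delta(h)\rho(v)$.
\end{proof}

Condition (i) can often be checked on a single subspace.

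\begin{lemma}\label{one}
Assume that $R$ and $R^{-1}$ have the same finite dimensional stable subspaces, and let $X\ne0$ be
one of them. For every $v\in V$, the subspace $U=\ell(R^{-1}(v\ot X))$ is finite dimensional,
is bistable and contains $v$. In particular (i) and (ii) hold.
\end{lemma}

\begin{proof}
Clearly $\dim U<\infty$. Apply \eqref{p4} to $v\ot X\ot V$. Since $R(X\ot V)=X\ot V$, we get
$$(R^{13})^{-1}\bigl(R^{-1}(v\ot X)\ot V\bigr)\subseteq U\ot V\ot V.$$
Applying functionals to the second factor shows that $U$ is $R^{-1}$-stable, hence bistable.
Therefore $v\ot X\subseteq R(U\ot V)=U\ot V$, and $v\in U$.
\end{proof}

We come to the central result. For a reachable solution $E=H$, so it describes exactly the
solutions given by Hopf modules over stably finite Hopf algebras.

\begin{theorem}\label{main}
Let $R$ be a solution such that $E$ is stably finite. Then $R$ is reachable if and only if $V$ has
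a nonzero finite dimensional stable subspace.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem~\ref{crit}. Assume that it holds.

Let $X$ be finite dimensional and $T$-stable, where $T\in\{R,R^{-1}\}$, and let $\pi:V\to X$ be a
projection. On $X\ot V$, the operators $T$ and $(\pi\ot\id)T^{-1}$ are square matrices over $E$,
and the second is a left inverse of the first. It is then a two-sided inverse, so $X$ is bistable.
By Lemma~\ref{one}, (i) and (ii) hold. In particular $(H,\Delta,\eps)$ is a coalgebra, by the
proof of Theorem~\ref{crit}. It remains to prove (iii).

Let $Z\neq0$ be a finite dimensional stable subspace with matrix $x$. Define an algebra map
$$\alpha:\End(Z)\to\End(Z)\ot E,\qquad\alpha(b)=x^{-1}(b\ot1)x.$$
Let $B=B(Z)\subseteq\End(Z)$ be the span of the operators
$$b_{u,\psi}(z)=(\id\ot\psi)R^{-1}(u\ot z),\qquad u\in Z,\ \psi\in V^*.$$
Our aim is to show that $B=\End(Z)$ when $Z$ is large.

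\medskip\noindent\emph{Step 1. The space $B$ has the following properties:}
\begin{itemize}
\item[(a)] $B$ is closed under multiplication;
\item[(b)] $Bz\neq0$ for $0\ne z\in Z$, and $BX=Z$ for every nonzero stable $X\subseteq Z$;
\item[(c)] $\alpha(B)\subseteq B\ot H$ and $(1\ot E)\alpha(B)=B\ot E$.
\end{itemize}
For (a), write $R^{-1}(u\ot u')=\sum_iu_i\ot w_i$ with $u_i\in Z$, and put
$\chi_i=(\psi\ot\psi')R^{-1}(w_i\ot-)$. Inverting \eqref{pent}, we find
$$
b_{u,\psi}b_{u',\psi'}(z)=(\id\ot\psi\ot\psi')(R^{12})^{-1}(R^{23})^{-1}(u\ot u'\ot z)
=\sum_ib_{u_i,\chi_i}(z).
$$
The first claim of (b) holds because $R^{-1}$ is injective, and the second is Lemma~\ref{one}.

For (c), choose a finite dimensional stable $W$ with $R^{-1}(Z\ot Z)\subseteq Z\ot W$. Let $(w_p)$
be a basis of $W$, let $(c_{qp})$ be its matrix, and choose $\psi_p\in V^*$ with
$\psi_p(w_q)=\delta_{pq}$. Then $R^{-1}(u\ot z)=\sum_pb_{u,\psi_p}(z)\ot w_p$, so the
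$b_{u,\psi_p}$ span $B$. Evaluate \eqref{p4} on $u\ot z\ot w$ and apply $\psi_q$ to the second
factor. The result is
$$\alpha(b_{u,\psi_q})=\sum_pb_{u,\psi_p}\ot c_{qp}.$$
Since $(c_{qp})$ has entries in $H$ and is invertible over $E$, (c) follows.

\medskip\noindent\emph{Step 2. Let $A=k1+B$, and regard $M=Z^*$ as a right $A$-module.
Then $M^n\cong A^r$ for some $n,r>0$.}

Choose a maximal ideal $\mm$ of $A$ for which $\dim(M/M\mm)/\dim(A/\mm)$ is largest. This
ratio is positive; write it as $r/n$. For every maximal ideal $\mathfrak n$, the module
$(M/M\mathfrak n)^n$ is then a quotient of $(A/\mathfrak n)^r$. By Nakayama's lemma there is a
surjection $p:A^r\to M^n$. We show that it is injective.

For a right $A$-module $N$, the space $N\ot E$ is a left $E$-module and a right $A\ot E$-module.
It becomes an $E$-$A$-bimodule in two ways. In $N^0$ an element $a\in A$ acts as $a\ot1$, and in
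$N^\alpha$ it acts as $\alpha(a)$. The bimodule map
$$A^0\to A^\alpha,\qquad a\ot g\mapsto(1\ot g)\alpha(a),$$
is surjective by (c), hence bijective by stable finiteness. Right multiplication by $x$ is a
bimodule isomorphism $M^0\to M^\alpha$. Consequently the surjection
$p\ot\id:(A^\alpha)^r\to(M^\alpha)^n$ induces, modulo $\mm$, a surjection of left $E$-modules
$$(A/\mm)^r\ot E\longrightarrow(M/M\mm)^n\ot E.$$
These modules are free of the same finite rank, so this map is bijective. Hence
$\ker p\ot E\subseteq(A^\alpha)^r\mm$. Let $I$ be the span of all coordinates of all elements of
$\ker p$. It is a right ideal of $A$, and we have shown that
\begin{equation}\label{ideal}
I\ot1\subseteq(A\ot E)\,\alpha(\mm).
\end{equation}
The subspace $Z_0=\{z\in Z\mid\mm z=0\}$ is nonzero, because $M\mm\ne M$. By the definition of
$\alpha$, the elements of $\alpha(\mm)$ annihilate $R^{-1}(Z_0\ot V)$. So, by \eqref{ideal}, $I$
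annihilates $X=\ell(R^{-1}(Z_0\ot V))\subseteq Z$. This subspace is nonzero. It is $R^{-1}$-stable
by Lemma~\ref{basic}, hence stable. By (b), $IZ=IBX\subseteq IX=0$. Thus $I=0$ and $p$ is
bijective.

\medskip\noindent\emph{Step 3. We have $1\in H$, and $B$ equals its bicommutant in $\End(Z)$.}

The first claim of (b) says that $MB=M$. By Step 2, $A^rB=A^r$, so $B=A$. Then (c) gives
$1\ot1=\alpha(1)\in B\ot H$, and $1\in H$. The free module $M^n$ has the double centralizer
property. Hence so does $M$, and so does its dual $Z$.

\medskip\noindent\emph{Step 4. Conclusion.}

Let $D(Z)$ be the commutant of $B(Z)$. It consists of the $d\in\End(Z)$ such that
\begin{equation}\label{comm}
(d\ot\id)R^{-1}(u\ot z)=R^{-1}(u\ot dz)\qquad\text{for all }u,z\in Z.
\end{equation}
Let $Z'\supseteq Z$ be another finite dimensional stable subspace and let $d\in D(Z')$. For
$u,z\in Z$ we have $d\,b_{u,\psi}(z)=(\id\ot\psi)R^{-1}(u\ot dz)\in Z$. Since $B(Z)Z=Z$, it follows
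that $dZ\subseteq Z$. So there is a restriction map $D(Z')\to D(Z)$, and it is injective because
$B(Z')Z=Z'$.

Choose $Z$ with $\dim D(Z)$ minimal. All these restriction maps are then bijective. By (i), each
$d\in D(Z)$ extends to an operator on $V$ satisfying \eqref{comm} for all $u,z\in V$. This means that
$R(d\ot1)=(1\ot d)R$. It follows that $d\,h_{\ph,v}=h_{\ph,dv}$, so $d\in dH\subseteq H$ by Step 3.
Applying $\id\ot\eps$ to $\Delta(d)=1\ot d$ gives $d=\eps(d)1$.

Thus $D(Z')=k$ for every $Z'\supseteq Z$, and $B(Z')=\End(Z')$ by Step 3. Let $x$ now be the matrix of
$Z'$. Applied to the matrix units, (c) shows that all products $(x^{-1})_{ij}x_{lq}$ lie in $H$.
Letting $Z'$ grow, we obtain $H'H\subseteq H$. Since $1\in H$, this is (iii).
\end{proof}

The next statement is an algebraic counterpart of \cite[Theorem 2.2]{BS}.

\begin{corollary}
Let $R$ be a solution with $R^{13}R^{23}=R^{23}R^{13}$. Then $V$ has a nonzero finite dimensional stable
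subspace if and only if $R\cong R_{\mathcal O(G)\ot K}$ for an affine group scheme $G$ and a nonzero
vector space $K$.
\end{corollary}

\begin{proof}
The operators $(R^{13})^{\pm1}$ commute with $(R^{23})^{\pm1}$, so $E$ is commutative. Apply
Theorem~\ref{main} and the Fundamental Theorem, recalling that a commutative Hopf algebra has
$S^2=\id$.
\end{proof}

\section{The structure and the classification of arbitrary Hopf algebras}
We begin with the Structure Theorem. It makes no assumption on $E$.

\begin{theorem}\label{structure}
For a solution $R$ the following are equivalent:

1) $R\cong R_{L\ot K}$ for a Hopf algebra $L$ with bijective antipode and a vector space $K$;

2) $R$ and $R^{-1}$ have the same right coefficients and the same finite dimensional stable subspaces,
and one of these subspaces is nonzero.

In this case $L\cong H$ and $K$ is isomorphic to the space of fixed vectors. So the type of $L$ and
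$\dim K$ form a complete set of invariants of $R$.
\end{theorem}

\begin{proof}
Assume 1), and identify $L$ with $H$ by Theorem~\ref{crit}. Then $H'=S(H)=H$. A subspace $X$ is
$R^{-1}$-stable if and only if $(\id\ot S)\rho(X)\subseteq X\ot H$. Since $S$ is injective, this means that $X$ is a
subcomodule, that is, stable. So 2) holds.

Assume 2). By Lemma~\ref{one} and Theorem~\ref{crit}, $V$ is a Hopf module over $H$ and $R=R_V$. The
antipode is surjective because $H'=H$. It is injective by Lemma~\ref{relations} for $T=R^{-1}$.
The Fundamental Theorem gives 1). By faithfulness, the coinvariants are the fixed vectors.
\end{proof}

We turn to the classification, where antipodes need not be bijective; such Hopf algebras exist by
\cite{Tak}. Let $\underline{Pent}(V)$ be the set of solutions on $V$ having a fixed vector $e$ that is
\emph{cyclic and separating}, in the sense that
$$H\to V,\qquad h\mapsto he,$$
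is bijective. The definition asks for no local finiteness, and for no counit or antipode.

\begin{theorem}\label{class}
Let $V$ be any nonzero vector space. The assignments $L\mapsto R_L$ and $R\mapsto H$ induce mutually inverse
bijections between the types of Hopf algebras of dimension $\dim V$ and the orbits of the action
$$
GL(V)\times\underline{Pent}(V)\to\underline{Pent}(V),\qquad(u,R)\mapsto(u\ot u)R(u\ot u)^{-1}.
$$
\end{theorem}

\begin{proof}
For a Hopf algebra $L$, the coefficients of $R_L$ are the left multiplications. So $1$ is a cyclic and
separating fixed vector, and $H\cong L$. Isomorphic Hopf algebras give isomorphic solutions. Conversely,
an isomorphism of solutions conjugates one $H$ onto the other and preserves $\Delta$.
It remains to show that each $R\in\underline{Pent}(V)$ is isomorphic to some $R_L$. Put
$\delta(v)=R(v\ot e)$. We check the conditions of Theorem~\ref{crit}.

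(i) If $\ph$ vanishes on $\ell(\delta(v))$, then $h_{\ph,v}e=0$, so $h_{\ph,v}=0$. Therefore
\begin{equation}\label{legs}
\ell(R(v\ot V))=\ell(\delta(v)).
\end{equation}
This subspace is finite dimensional, and it is stable by Lemma~\ref{basic}. Adding $kv$ to it gives a
finite dimensional stable subspace containing $v$.

(ii) Let $X$ be stable, let $q:V\to V/X$ be the quotient map, and put $\theta=(q\ot\id)\delta$.
Evaluating \eqref{pent} on $v\ot e\ot w$ gives $(\delta\ot\id)R=R^{23}(\delta\ot\id)$. Hence
$(\theta\ot\id)R=R^{23}(\theta\ot\id)$. As $R$ and $R^{23}$ are bijective, $Y=\ker\theta$ is
bistable. Clearly $X\subseteq Y$. By \eqref{legs}, $Y\ot V=R(Y\ot V)\subseteq X\ot V$. So $X=Y$ is
bistable.

(iii) We now have the coaction $\rho$ from the proof of Theorem~\ref{crit}. Also $1=h_{\ph,e}\in H$ when
$\ph(e)=1$. Given $v$, write $R^{-1}(v\ot e)=\sum_iu_i\ot g_ie$ with $g_i\in H$. Then
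$\sum_iu_{i(0)}\ot u_{i(1)}g_ie=v\ot e$. Since $e$ is separating,
$\sum_iu_{i(0)}\ot u_{i(1)}g_i=v\ot1$. Hence $R^{-1}(v\ot w)=\sum_iu_i\ot g_iw$ for all $w$, and
$H'\subseteq H$.

Thus $V$ is a Hopf module over the Hopf algebra $H$, and $R=R_V$. Since $\rho(e)=e\ot1$, the bijection
$h\mapsto he$ is an isomorphism of Hopf modules. So $R\cong R_H$.
\end{proof}

Suppose that $\dim V=n<\infty$. By Theorem~\ref{main} every solution is reachable. The antipode of a finite
dimensional Hopf algebra is bijective \cite{Sw}, so $V\cong H\ot K$. The length of $R$ is $\dim H$.
Hence $\underline{Pent}(V)$ is the set of solutions of length $n$, and Theorem~\ref{class} becomes
\cite[Theorem 3.3]{Mil}.

We end the section with examples that mark the limits of these results. For an infinite group $G$, the
solution $g\ot h\mapsto gh^{-1}\ot h$ on $kG$, which appears in \cite{CJ}, has commutative $E$.
Its stable subspaces are the right ideals of $kG$, and none of the nonzero ones is finite dimensional. So it is
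not reachable.

The next example is of a different kind. It is modelled on the tensor product rule for
$\mathfrak{sl}_2$-crystals \cite{Kash} and on the quantum semigroup $SU_0(2)$ (see \cite{FST}), but the
proof does not use them. Let
$$\Gamma=\{(s,t,m)\in\mathbb N^3\mid m\le s+t\},\qquad\mathbb N=\{0,1,2,\dots\}.$$
For $y=(s,t,m)$ and $z=(s',t',m')$ in $\Gamma$ put
$$j=\min(s',m'),\qquad c=\min(t,j),\qquad d=\min(t,s'),$$
\begin{equation}\label{r}
r(y,z)=\bigl((s+t-c,\ c,\ m),\ (s+s'-d,\ t+t'-d,\ s+t+m'-c-d)\bigr).
\end{equation}

\begin{theorem}\label{counter}
The map $r$ is a bijection of $\Gamma\times\Gamma$ satisfying \eqref{pent}. Its linearization $R$ on
$V=k\Gamma$ has a nonzero fixed vector, and $V$ is a direct sum of finite dimensional bistable subspaces.
Nevertheless $R$ is not reachable.
\end{theorem}

\begin{proof}
Define an injection $a:\Gamma\to\Gamma$ by $a(s,t,m)=(s+1,t,m+1)$. The complement $\Gamma_0$ of its image
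consists of the triples with $s=0$ or $m=0$. The formulas
$$\gamma(s,t,0)=(s-1,t,0)\quad(s>0),\qquad\gamma(0,t,m)=(0,t+1,m+1)$$
define a permutation of $\Gamma_0$. Each $z$ is uniquely of the form $a^jz_0$ with $z_0\in\Gamma_0$, and here
$j=\min(s',m')$. The second component of $r(y,z)$ equals
\begin{equation}\label{second}
a^{s+j-c}\gamma^{t-c}z_0.
\end{equation}
This is immediate if $t\le j$. If $t>j$, it follows from
$\gamma^{t-j}z_0=(s'-d,\,t+t'-d,\,t+m'-j-d)$, which is checked separately for $j=s'$ and for $j=m'$.
In particular $r$ takes values in $\Gamma\times\Gamma$.

\emph{Bijectivity.} The map $(s,t,j)\mapsto(s+t-c,\,c,\,s+j-c)$ is a permutation of $\mathbb N^3$. Its
inverse sends $(p,c,q)$ to $(s,\,p+c-s,\,q+c-s)$, where $s=\min(p,q)$. It preserves the sum of the first two
coordinates. Since $\gamma$ is bijective, \eqref{second} shows that $r$ is bijective.

\emph{The pentagon equation.} Write $r(y,z)=(y',z')$. From \eqref{r} we read off
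\begin{equation}\label{ra}
r(ay,z)=(ay',az').
\end{equation}
For $y\in\Gamma_0$ we claim that one of the following holds:
\begin{itemize}
\item[(A)] $y'\in\Gamma_0$, $z'\in a\Gamma$ and $r(\gamma y,z)=(\gamma y',a^{-1}z')$;
\item[(B)] $z'\in\Gamma_0$ and $r(\gamma y,z)=(ay',\gamma z')$.
\end{itemize}
There are three cases.
\begin{itemize}
\item Let $y=(s,t,0)$ with $s>0$. Then $y'=(s+t-c,c,0)$, and the first and third coordinates of $z'$ are at
least $s$. Replacing $s$ by $s-1$ gives (A).
\item Let $y=(0,t,m)$ with $t<j$. Then $y'=y$ and $z'=(s'-t,t',m'-t)$. Replacing $(t,m)$ by $(t+1,m+1)$
gives (A).
\item Let $y=(0,t,m)$ with $t\ge j$. Then $y'=(t-j,j,m)$. If $t\ge s'$, then
$z'=(0,\,t+t'-s',\,t+m'-j-s')$. If $t<s'$, then $j=m'$ and $z'=(s'-t,t',0)$. In both situations,
replacing $(t,m)$ by $(t+1,m+1)$ gives (B).
\end{itemize}
Now define a map $\sigma$ of $\{+,-\}\times\Gamma$ to itself by
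$$
\sigma(+,z)=(+,az),\qquad\sigma(-,az)=(-,z),\qquad\sigma(-,z_0)=(+,\gamma z_0)\quad(z_0\in\Gamma_0).
$$
We have
\begin{equation}\label{letter}
\sigma^{12}\sigma^{13}r^{23}=r^{23}\sigma^{12}\quad\text{on }\{+,-\}\times\Gamma\times\Gamma.
\end{equation}
Indeed, on $(+,y,z)$ and $(-,ay,z)$ this is \eqref{ra}, and on $(-,y,z)$ with $y\in\Gamma_0$ it is (A) or (B).

On $\{+,-\}^n\times\Gamma\times\Gamma$, let $\sigma_i$ and $\tau_i$ denote $\sigma$ acting on the $i$-th letter
together with the first, respectively the second, copy of $\Gamma$. Let $r$ act on the two copies of $\Gamma$.
Then $r\sigma_i=\sigma_i\tau_ir$ by \eqref{letter}, and $\tau_i$ commutes with $\sigma_l$ for $l\ne i$. Hence
\begin{equation}\label{words}
(\sigma_1\cdots\sigma_n)(\tau_1\cdots\tau_n)\,r=r\,(\sigma_1\cdots\sigma_n).
\end{equation}
Identify $(s,t,m)$ with the word $+^s-^t$ labelled by $m$. Applying $\sigma$ to the letters from right to left
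sends $(+^s-^t,\,a^jz_0)$ to $(+^{s+t-c}-^c,\,a^{s+j-c}\gamma^{t-c}z_0)$. By \eqref{second} this is the action
of $r$, which leaves the label unchanged. So \eqref{words} gives $r^{12}r^{13}r^{23}=r^{23}r^{12}$.

\emph{The remaining claims.} The vector $(0,0,0)$ is fixed. Since $y'$ has the same values of $s+t$ and $m$ as
$y$, the triples with given $s+t$ and $m$ span a finite dimensional bistable subspace. Finally, for $v=(1,0,0)$ we
have $r(v,z)=(v,az)$, and $a$ is not surjective. So the line $kv$ is stable but not bistable, and condition (ii)
of Theorem~\ref{crit} fails.
\end{proof}

\begin{remarks}
1. A multiplier Hopf algebra $L$ \cite{VD} and a vector space $K$ give a solution on $L\ot K$, induced by
$g\ot h\mapsto\Delta(g)(1\ot h)$. The solution of Theorem~\ref{counter} is not isomorphic to any of these,
because in them every stable line is bistable. To see this, let $R(v\ot w)=v\ot fw$ for all $w$, with $v\ne0$,
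and let $g\in L$ be a nonzero component of $v$ relative to a basis of $K$. Then $f=f_0\ot\id$ and
$\Delta(g)(1\ot h)=g\ot f_0(h)$. The counit gives $gh=\eps(g)f_0(h)$. As the product is nondegenerate,
$\eps(g)\neq0$, and we may assume $\eps(g)=1$. Then $\Delta(g)=g\ot g$, so the antipode axiom gives
$gS(g)h=h$. Hence $f_0$ is surjective. The expectation of \cite{CJ} therefore fails for this construction.

2. Formula \eqref{r} is homogeneous. Clearing denominators shows that it also gives a solution when $\mathbb N$
is replaced by $\mathbb Q_{\ge0}$. The vector $(0,0,0)$ is still fixed, but the first component of
$r((0,1,0),z)$ now takes infinitely many values. So a fixed vector alone does not even imply condition (i).
\end{remarks}

\section{Conclusions and outlooks}
The correspondence between Hopf algebras and orbits of solutions holds in every dimension. What changes in
infinite dimension is that some solutions are not reachable, and Theorem~\ref{crit} decides which ones.
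For a solution with a nonzero finite dimensional stable subspace, Theorem~\ref{main} shows that reachability can
fail only if some square matrix over $E$ has a one-sided inverse that is not two-sided.
Theorem~\ref{counter} shows that it does fail in some such cases.

We have not classified the solutions that are not reachable, and we do not know whether the criterion of
Theorem~\ref{crit} can be shortened.

\medskip\noindent
{\sl Problem: Does condition (iii) follow from (i) and (ii) when $E$ is not stably finite?}

\end{document}
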